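\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sv}{\mathfrak s}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\begin{document}

\title{On the eigenvalue distribution of non-Hermitian random Toeplitz matrices with growing bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the limiting eigenvalue distribution of $n\times n$ non-Hermitian Toeplitz matrices with $b$ independent random diagonals, where $b\to\infty$ and $b/n\to0$. The limit is a complex Gaussian law. Its variance is the minimum of the Laplace transform of the variance profile, so for an asymmetric band it is smaller than the singular values predict. The result holds in the whole range $b=o(n)$ for entries with finite Fisher information. For arbitrary centred entries with finite variance it holds when $b$ is at most a small power of $n$. No independent perturbation is added to the matrix.
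\end{abstract}

\section{Introduction}

Random Toeplitz matrices have been studied intensively since Bai \cite{B99} asked for their limiting spectral distribution. For symmetric matrices the question was answered in \cite{BDJ06,HM05}. Band versions followed: Kargin \cite{K09}, Liu and Wang \cite{LW11} and Basak and Bose \cite{BB11} showed that the limit is Gaussian whenever the bandwidth tends to infinity more slowly than the dimension.

Without symmetry the eigenvalues are no longer determined by moments. Non-Hermitian band Toeplitz matrices are a standard example of spectral instability \cite{BG05}. They also describe lattices with non-reciprocal hopping, where the instability is called the skin effect \cite{OKSS20}. Their singular values can be exponentially small, and their eigenvalues need not follow the values of the symbol.

This paper concerns the matrix
\begin{equation}\label{model}
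\mathbf T_n=(t_{i-j})_{0\le i,j<n},\qquad t_k=b^{-1/2}\varsigma(k/b)\,\xi_k\,1_{\{-p\le k\le q\}},\qquad b=p+q+1,
\end{equation}
where the $\xi_k$ are i.i.d.\ and $\varsigma$ is a deterministic profile, for instance $\varsigma=1$. Our goal is the non-Hermitian counterpart of the theorem of \cite{K09,LW11,BB11}. We show that if $p/b\to\alpha$, the eigenvalue distribution converges to the centred circular Gaussian law with variance
\begin{equation}\label{var}
\sigma_*^2=\inf_{\lambda\in\R}\int_{-\alpha}^{1-\alpha}\varsigma(u)^2e^{\lambda u}\,du .
\end{equation}

To our knowledge, no limit theorem for the eigenvalues of \eqref{model} was known for any growing bandwidth. For a fixed band the limit was found by Schmidt and Spitzer \cite{SS60} and Hirschman \cite{H67}. Deterministic band Toeplitz matrices under an additional perturbation, typically by a matrix with independent entries, are treated in \cite{BPZ20,SV21}, and in \cite{OW21} for slowly growing bands. Results on non-symmetric random Toeplitz matrices themselves concern $*$-moments, see \cite{BV26}. The circular law for band matrices with independent entries is proved in \cite{H25,H26}. Those matrices contain about $nb$ independent variables, whereas \eqref{model} contains only $b=o(n)$.

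The difficulty is a lower bound on $|\det(\mathbf T_n-z)|$. We first correct the symbol on a small part of the circle so that the Toeplitz matrix becomes well conditioned. We then remove the correction one local direction at a time. The general plan of finding one good perturbation and spreading the estimate by complex analysis is due to Sj\"ostrand and Hager, see \cite{S09}. A direct minimum modulus argument would lose powers of $\log b$. Our sequential version has no such loss, which is what gives the whole range $b=o(n)$.

Section \ref{sec2} introduces the model and two basic determinant inequalities. Section \ref{sec3} states the estimates for the random symbol. The limit theorems are in Section \ref{sec4}, and the longer proofs are in Section \ref{sec5}.

\section{The model, notation and main definitions}\label{sec2}

\subsection{Notation}
The singular values of a matrix $B$ are $\sv_1(B)\ge \sv_2(B)\ge\dots$. We write $\log_+=\max(\log,0)$, $\Arg$ for the principal argument and $\|\cdot\|_r$ for the $L^r(\P)$-norm. The variable $G$ has density $\pi^{-1}e^{-|x|^2}$ on $\C$.

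The proofs use a large integer $L$, which stays fixed while $n\to\infty$. Positive constants $c,C$ may depend on $\alpha$, $\varsigma$, the law of the entries and a spectral parameter $z$, but not on $n$ or $L$. Constants $c_L,C_L$ may also depend on $L$. All constants are deterministic.

We fix a smooth even function $\psi:\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$, whose Fourier transform is $O(\exp(-|s|^{2/3}))$. Any such cutoff in a Gevrey class of order less than $3/2$ will do.

\subsection{The setting and the fixed bandwidth theory}
In \eqref{model} the integers $p,q\ge0$ depend on $n$. Throughout we assume:

\medskip\noindent
(H) The $\xi_k$ are independent copies of a real or complex variable $\xi$ with $\E\xi=0$ and $\E|\xi|^2=1$. The profile $\varsigma:[-1,1]\to(0,\infty)$ is $C^1$. Moreover $b\to\infty$, $b/n\to0$ and $p/b\to\alpha\in[0,1]$.

\medskip\noindent
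Our first theorem also uses the following condition.

\medskip\noindent
(F) The variable $\xi$ has a density $\varrho\in W^{1,1}$, on $\R$ or on $\C=\R^2$, with $\int|\nabla\varrho|^2/\varrho<\infty$.

\medskip\noindent
It holds for real and complex Gaussian entries, and for every law with an arbitrarily small Gaussian component.

Let $\mu_n$ be the empirical eigenvalue distribution of $\mathbf T_n$. For a fixed band with $p,q\geq 1$ and $t_{-p}t_q\ne0$, the measures $\mu_n$ converge to a measure carried by finitely many arcs \cite{SS60,H67}. Off these arcs its logarithmic potential is
\begin{equation}\label{SS}
\min_{\tau\in\R}\frac1{2\pi}\int_0^{2\pi}\log\Big|\sum_kt_ke^{k(\tau+i\omega)}-z\Big|\,d\omega .
\end{equation}
The infimum in \eqref{var} is the analogue of this minimum.

\subsection{Centring and two basic inequalities}\label{sec2.3}
Conjugation by $\operatorname{diag}(e^{\lambda j/2b})$ replaces $\varsigma(u)$ by $\varsigma(u)e^{\lambda u/2}$ and preserves the eigenvalues. Hence Weyl's inequality gives
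\begin{equation}\label{weyl}
\limsup_{n\to\infty}\E\int|x|^2\,d\mu_n(x)\le\sigma_*^2 .
\end{equation}
If $\alpha\in\{0,1\}$, then $\sigma_*=0$ and $\mu_n\to\delta_0$. We therefore assume $0<\alpha<1$ in all proofs. The infimum in \eqref{var} is then attained, and after conjugation we may assume that
\begin{equation}\label{centre}
\int_{-\alpha}^{1-\alpha}\varsigma(u)^2du=\sigma_*^2,\qquad \int_{-\alpha}^{1-\alpha}u\,\varsigma(u)^2du=0 .
\end{equation}

Let $R$ be the largest multiple of $L$ below $2\pi b$. Put $\beta=R/2\pi$, $N=n+b$ and $\kappa=\min(\alpha,1-\alpha)/3$. We work on the circle $\T=\R/R\Z$, write $\av{\cdot}$ for the mean over $\T$, and divide $\T$ into the \emph{periods} $I_\nu=[\nu L,(\nu+1)L]$. A \emph{symbol} is a function
\[
h(s)=\sum_{k=-p}^qh_ke^{iks/\beta},\qquad\text{with}\qquad T_n(h)=(h_{i-j})_{0\le i,j<n},\quad D_n(h)=\det T_n(h).
\]
For large $n$ the band contains all frequencies $|k|\le2\kappa\beta$. Let $a$ be the symbol with coefficients $t_k$. For $z\in\C$ set
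\[
f=a-z,\qquad u_n(z)=n^{-1}\log|D_n(f)|,\qquad U(z)=\E\log|\sigma_*G-z| .
\]
The next criterion is standard, cf.\ \cite{BC12}.

\begin{lem}\label{pot}
If $u_n\to U$ in measure on $\Omega\times K$ for every compact $K\subset\C$, then $\mu_n$ converges weakly in probability to the law of $\sigma_*G$.
\end{lem}

\begin{proof}
By Jensen's inequality and \eqref{weyl}, $\E\int_Ku_n^2$ is bounded. So $u_n\to U$ in $L^1(\Omega\times K)$. Now use $\int\varphi\,d\mu_n=(2\pi)^{-1}\int u_n\Delta\varphi$ for $\varphi\in C_c^\infty(\C)$.
\end{proof}

\begin{lem}\label{basic}
For every symbol $h$, $n\ge b$ and $\eta>0$,
\begin{align}
\log|D_n(h)|&\le N\av{\log(\eta+|h|)}+b\log(1/\eta),\label{up}\\
\log|D_n(h)|&\ge N\av{\log|h|}+b\log\sv_n(T_n(h))-b\log\big(N\av{|h|^2}/2b\big).\label{low}
\end{align}
\end{lem}

\begin{proof}
For each $s$, the matrix $T_n(h)$ is unitarily similar to the upper left block of an $N\times N$ circulant $B$ with eigenvalues $h(s+jR/N)$, $1\le j\le N$. By interlacing, $\sv_i(T_n(h))\le\sv_i(B)$ for $i\le n$, and $\sv_i(T_n(h))\ge\sv_{i+2b}(B)$ for $i\le n-b$.

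The first bound gives $|D_n(h)|\le\eta^{-b}\prod_{i\le N}(\eta+\sv_i(B))$. For \eqref{low} use the second bound together with
\[
\sum_{i\le2b}\log\sv_i(B)\le b\log\Big(\frac1{2b}\sum_i\sv_i(B)^2\Big),\qquad \sum_i\sv_i(B)^2=N\av{|h|^2}.
\]
In both cases take logarithms and average over $s$.
\end{proof}

In particular $\log|D_n(f)|\le M$, where
\[
M:=N\av{\log(L^{-1}+|f|)}+b\log L .
\]
We will show that this bound is nearly attained.

\section{Estimates for the random symbol and its determinant}\label{sec3}

\subsection{Local Gaussian approximation}
Let $X$ be the stationary centred circular Gaussian process with
\[
\E X(s)\overline{X(0)}=r(s):=\int_{-\alpha}^{1-\alpha}\varsigma(u)^2e^{ius}\,du .
\]

\begin{lem}\label{clt}
The following statements hold under (H), with or without \eqref{centre}.
\begin{itemize}
\item[(i)] If $\omega_n\to\omega\notin\pi\Z$, then $(a(\beta\omega_n+s))_{0\le s\le L}$ converges in law to $X$ in $C^1[0,L]$.
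\item[(ii)] If $\Phi$ is continuous with at most linear growth, then $\av{\Phi(a)}\to\E\Phi(X(0))$ in $L^1$.
\end{itemize}
\end{lem}

\begin{proof}
The covariances in (i) are Riemann sums for $r$. The pseudo-covariances are $O(1/b)$ by summation by parts, since $e^{2i\omega}\neq1$. Lindeberg's theorem gives convergence of the finite dimensional laws. Tightness follows from $\E|a^{(j)}(s)|^2\le C$ for $j\le2$.

In the same way, for almost every $(\omega,\omega')$ the pair $(a(\beta\omega),a(\beta\omega'))$ converges to two independent copies of $X(0)$. This gives (ii) for bounded $\Phi$ by a second moment calculation. The general case follows by truncation.
\end{proof}

Put $\ell=L^{9/10}$. Fix a smooth $\chi:[0,L]\to[0,1]$ with $|\chi^{(j)}|\le C_j\ell^{-j}$ that equals $1$ on $[0,\ell]\cup[L-\ell,L]$, vanishes on $[2\ell,L-2\ell]$ and is monotone on the two remaining intervals. We call $Y\in C^1[0,L]$ \emph{regular} if
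\[
\min|Y|>L^{-3},\qquad|\phi_Y(L)|<L^{3/5},\qquad\int_0^L|\phi_Y|<L^{8/5},\qquad\text{where }\ \phi_Y(s)=\int_0^s\im\frac{Y'}{Y}.
\]
Regular functions form an open set. The next result is where the centring \eqref{centre} enters.

\begin{prop}\label{wind}
The function $Y=X-z+40L\chi$ is regular with probability at least $1-CL^{-1/10}\log L$.
\end{prop}

\begin{proof}
Since $\E\sup_{[0,L]}|X'|^2\le CL$, we have $\sup|Y'|\le L$ outside an event of probability $C/L$. In that case $\min|Y|\le L^{-3}$ forces $|Y|\le2L^{-3}$ at a point of $L^{-4}\Z\cap[0,L]$. This has probability at most $CL^5L^{-6}$.

By \eqref{centre}, $r'(0)=0$, so $X'(s)$ is independent of $X(s)$. Write
\[
\im\frac{Y'}Y=\im\frac{40L\chi'}{Y}+\im\frac{X'}Y1_{\{|Y|\le1/L\}}+Z,\qquad Z=\im\frac{X'}Y1_{\{|Y|>1/L\}} .
\]
We have $\E|Y|^{-1}\le C/(1+40L\chi)$ and $\E|Y|^{-1}1_{\{|Y|\le1/L\}}\le C/L$. Hence the first two terms have norm at most $C\log L$ in $L^1(\Omega\times[0,L])$.

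The variable $Z(s)$ is a centred function of $(X(s),X'(s))$ with $\E Z(s)^2\le C\log L$. The maximal correlation of two jointly Gaussian vectors equals their largest canonical correlation \cite{KR60}. Since $r,r',r''$ are $O(1/|s|)$, it follows that
\[
|\E Z(s)Z(s')|\le \frac{C\log L}{1+|s-s'|}.
\]
Thus $\E|\phi_Y(s)|\le CL^{1/2}\log L$ for all $s\in[0,L]$, and Markov's inequality completes the proof.
\end{proof}

\subsection{A well conditioned correction of the symbol}
We call a symbol $h$ \emph{admissible} if, for all $s,y$,
\begin{equation}\label{adm}
|h(s)|\ge c_L,\qquad|h'(s)|\le C_L|h(s)|,\qquad|h(s+y)|\le C_L(1+|y|)^2|h(s)|,
\end{equation}
and $h$ has a continuous argument $v:\T\to\R$ whose mean over every period lies in $[-1/4,1/4]$.

\begin{prop}\label{constr}
For large $L$ there is a random symbol $g$ with frequencies $|k|\le\kappa\beta$ such that $h=f+g$ is always admissible, $\E\av{|h|^2}\le CL^2$ and
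\begin{equation}\label{cost}
\limsup_{n\to\infty}\E\Big[\Big\langle\log_+\frac{L^{-1}+|f|}{|h|}\Big\rangle+\frac1R\sum_{j=1}^R\log_+^3(L^2|g(j)|)\Big]\le L^{-1/30}.
\end{equation}
\end{prop}

\begin{proof} See Section \ref{pconstr}. \end{proof}

\begin{prop}\label{coer}
For all large $n$, every admissible symbol satisfies $\sv_n(T_n(h))\ge c_L$.
\end{prop}

\begin{proof} See Section \ref{pcoer}. \end{proof}

\subsection{Removing the correction}
The following inequality transfers a lower bound from $f+g$ to $f$. It is the only place where (F) is used.

\begin{prop}\label{remove}
Assume (F), and let $L$ and then $n$ be large. For every random symbol $g$ with frequencies $|k|\le\kappa\beta$,
\begin{align*}
\E\big[M-\log|D_n(f)|\big]\le{}&C\,\E\Big[\big(M-\log|D_n(f+g)|\big)_++\frac NR\sum_{j=1}^R\log_+^3(L^2|g(j)|)\Big]\\
&+CR+\frac{CN}{(\log L)^2}.
\end{align*}
\end{prop}

\begin{proof} See Section \ref{premove}. \end{proof}

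\section{Limit theorems for the eigenvalue distribution}\label{sec4}

\subsection{Entries with finite Fisher information}

\begin{theo}\label{main}
Assume (H) and (F). Then $\mu_n$ converges weakly in probability to the law of $\sigma_*G$, where $\sigma_*$ is given by \eqref{var}.
\end{theo}

\begin{proof}
Fix $z$, and take $g$ and $h$ from Proposition \ref{constr}. By \eqref{low} and Proposition \ref{coer},
\[
\big(M-\log|D_n(h)|\big)_+\le N\Big\langle\log_+\frac{L^{-1}+|f|}{|h|}\Big\rangle+C_Lb+b\log\big(1+N\av{|h|^2}/b\big).
\]
Since $b/n\to0$, Jensen's inequality shows that the last two terms have expectation $o(N)$. Proposition \ref{remove} and \eqref{cost} now give
\[
\limsup_{n\to\infty}N^{-1}\E\big[M-\log|D_n(f)|\big]\le C(\log L)^{-2}.
\]
The variable in brackets is non-negative. By Lemma \ref{clt}(ii), $M/N$ converges in $L^1$ to $\E\log(L^{-1}+|\sigma_*G-z|)$, which is within $C/L$ of $U(z)$. Letting $L\to\infty$ gives $\E|u_n(z)-U(z)|\to0$ for every $z$, and Lemma \ref{pot} applies.
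\end{proof}

The bandwidth condition is the same as in the Hermitian results of \cite{K09,LW11,BB11}. To compare the limits, take $\varsigma=1$. Then
\[
\sigma_*^2=\inf_{\lambda}e^{-\alpha\lambda}\,\frac{e^\lambda-1}{\lambda}.
\]
This equals $1$ for a symmetric band, and is strictly smaller for every $\alpha\ne1/2$. At $\alpha=1/4$ it is about $0.66$. On the other hand, interlacing with a circulant shows that the singular values of $\mathbf T_n-z$ have the limiting law of $|G-z|$ for every $\alpha$. Hermitisation therefore predicts the standard Gaussian law for all $\alpha$, and this prediction is correct only for $\alpha=1/2$.

\subsection{Arbitrary entries}
For narrower bands no regularity is needed. In particular the next theorem covers random signs.

\begin{theo}\label{main2}
Assume (H) and $b\le n^{1/2004}$. Then the conclusion of Theorem \ref{main} holds.
\end{theo}

\begin{proof} See Section \ref{pmain2}. \end{proof}

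We have not optimised the exponent. Our results do not cover wider bands for laws that fail (F), nor bandwidths proportional to $n$.

\section{Proofs}\label{sec5}

\subsection{Proof of Proposition \ref{constr}}\label{pconstr}
\emph{Good periods.} Let $m_\nu=\sup_{I_\nu}(|f|+|f'|)$. With $|\nu-\nu'|$ denoting cyclic distance, put
\[
A_\nu=40\max\Big(L,\ \max_{\nu'}\frac{m_{\nu'}}{(1+|\nu-\nu'|)^{2}}\Big).
\]
Then $A_{\nu'}\le(1+|\nu-\nu'|)^2A_\nu$. Sobolev's inequality gives $\E m_\nu^2\le CL$, whence
\begin{equation}\label{Amom}
\P(A_\nu>40L)\le C/L,\qquad\E A_\nu^2\le CL^2 .
\end{equation}
We identify each period with $[0,L]$. A period is \emph{good} if $A_\nu=40L$ and $Y=f+40L\chi$ is regular on it. By \eqref{Amom}, Lemma \ref{clt}(i), Proposition \ref{wind} and Fatou's lemma, the expected proportion of other periods has upper limit at most $CL^{-1/10}\log L$.

\emph{A smooth correction.} Let $H$ be a smooth non-decreasing function that equals $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$. Write $x=(s-L+\ell)/\ell$, and on $I_\nu$ define
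\[
A(s)=A_\nu+(A_{\nu+1}-A_\nu)H(x).
\]
Then $A_\nu/4\le A\le4A_\nu$ and $|f|\le A/10$. On a period that is not good we set $g_0=A$.

On a good period let $\phi=\Arg Y(0)+\phi_Y$. On $[L-\ell,L]$ we have $Y=f+40L$ and $|f|\le L$. So $\phi=2\pi k+\Arg Y$ there, for an integer $k$ with $|k|\le L^{3/5}$. We set
\[
g_0=A\chi e^{i\theta},\qquad\theta(s)=-2\pi kH(x)+\tau H'(x),
\]
where $\tau$ is chosen so that $\int_0^L(\phi+\theta)=0$. Regularity gives $|\tau|\le CL^{7/10}$, so $|\theta^{(j)}|\le C_jL^{-j/5}$ for $j\ge1$. The pieces of $g_0$ fit together smoothly, and
\begin{equation}\label{g0}
|g_0^{(j)}|\le C_jL^{-j/5}A_\nu\quad\text{on }I_\nu,\qquad j\ge0 .
\end{equation}

Let $h_0=f+g_0$. On the part $[0,L-\ell]$ of a good period we have $h_0=Y$. Everywhere else $|g_0|=A\ge10|f|$. Hence $|h_0|\ge A_\nu/(40L^4)$ on $I_\nu$.

We define an argument $v_0$ of $h_0$ as follows. On a period that is not good, $v_0=\Arg h_0$. On a good period, $v_0=\phi$ on $[0,L-\ell]$, and $v_0=2\pi k+\theta+\Arg(1+f/g_0)$ on $[L-\ell,L]$. At both ends of every period $v_0$ is the principal argument, so $v_0$ is continuous on $\T$. We have $|v_0|\le0.11$ on periods that are not good, and $|v_0-\phi-\theta|\le0.14$ on good ones. Thus the mean of $v_0$ over each period has modulus at most $0.14$.

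\emph{Restriction to the band.} Let $g$ be obtained by multiplying the $k$th Fourier coefficient of $g_0$ by $\psi(k/\kappa\beta)$. This is convolution with a fixed Schwartz function whose integral is $1$ and whose higher moments vanish. Taylor's formula of order $30$, \eqref{g0} and the polynomial growth of $A_{\nu'}/A_\nu$ give
\begin{equation}\label{gg0}
|g-g_0|\le CL^{-6}A_\nu\le CL^{-2}|h_0|,\qquad|g'|\le CA_\nu\qquad\text{on }I_\nu .
\end{equation}
So $A_\nu/(80L^4)\le|h|\le CA_\nu$ and $|h'|\le CA_\nu$ on $I_\nu$, and $h$ has an argument within $CL^{-2}$ of $v_0$. This proves admissibility. The bound on $\E\av{|h|^2}$ follows from \eqref{Amom}.

\emph{The cost.} Let $\mathcal E$ be the complement of the union of the parts $[2\ell,L-2\ell]$ of good periods. Its expected proportion in $\T$, and among the integers $1,\dots,R$, has upper limit at most $CL^{-1/10}\log L$.

On $\mathcal E\cap I_\nu$ both integrands in \eqref{cost} are at most $C\log^3A_\nu$. By \eqref{Amom}, $\E\log^6A_\nu\le C\log^6L$. The Cauchy--Schwarz inequality bounds the contribution of $\mathcal E$ by $CL^{-1/20}\log^4L$.

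Off $\mathcal E$ we have $g_0=0$, $|g|\le CL^{-5}$ and $|f|>L^{-3}$. There the second integrand vanishes, and the first is at most
\[
CL^{-2}+\log\big(1+L^{-1}/\max(|f|,L^{-3})\big).
\]
By Lemma \ref{clt}(ii) this contributes at most $C/L$ in the limit. \qed

\subsection{Proof of Proposition \ref{coer}}\label{pcoer}
We use the idea behind the Widom--Devinatz invertibility criterion, and glue the two ends of the matrix as in the finite section method; see \cite{BS06} for both.

\emph{Two multipliers.} The argument $v$ is bounded by $C_L$ and is $C_L$-Lipschitz. On each period subtract a tent function with the same mean. This gives a $C_L$-Lipschitz function within $1/2$ of $v$, which has mean zero on every period and therefore has a periodic primitive bounded by $C_L$. Multiply its Fourier coefficients by $\psi(k/K\beta)$ with $K=K_L$ large. We obtain a real trigonometric polynomial $\Theta$ with frequencies $|k|\le K\beta$, with $|\Theta-v|\le0.6$, and with a primitive bounded by $C_L$.

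Bernstein's inequality for the conjugate derivative \cite[Ch.~X]{Z59}, applied to this primitive, shows that the conjugate function $\widetilde\Theta$ is bounded by $C_L$. So $W=i(\Theta+i\widetilde\Theta)$ is bounded by $C_L$, has frequencies in $[0,K\beta]$, and satisfies $\im W=\im(-\overline W)=\Theta$.

Let $P_1$ and $P_2$ be Taylor polynomials of $e^W$ and $e^{-\overline W}$ with relative error at most $1/10$. Their frequencies lie in $[0,C_Lb]$ and $[-C_Lb,0]$ respectively, and
\begin{equation}\label{sector}
|P_i|\le C_L,\qquad\re(h\overline{P_i})\ge c_L|h| .
\end{equation}

\emph{A test vector.} Identify $u\in\C^n$ with $\sum_{k=0}^{n-1}u_ke^{iks/\beta}$. Then $w^*T_n(h)u=\av{hu\overline w}$ for $u,w\in\C^n$. Put $\|u\|_h^2=\av{|h||u|^2}$.

Choose real $\zeta_1,\zeta_2\in C_c^\infty(\R)$ with $\zeta_1^2+\zeta_2^2=1$ on $[0,1]$, $\zeta_1=0$ on $[2/3,\infty)$ and $\zeta_2=0$ on $(-\infty,1/3]$. Let $Z_i$ multiply the $k$th Fourier coefficient by $\zeta_i(k/n)$. Then
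\[
Z_iu(s)=\int\widehat\zeta_i(\tau)\,u(s+\tau\beta/n)\,d\tau
\]
with Schwartz functions $\widehat\zeta_i$. By \eqref{adm},
\[
|h(s+y)-h(s)|\le C_L|y|(1+|y|)^3\,|h(s)h(s+y)|^{1/2}.
\]
Hence, for all trigonometric polynomials $u,w$,
\begin{equation}\label{comm}
\|Z_iu\|_h\le C_L\|u\|_h,\qquad\big|\av{(Z_i(hu)-hZ_iu)\overline w}\big|\le C_L\frac bn\|u\|_h\|w\|_h .
\end{equation}

For $u\in\C^n$ let $w=\sum_{i=1}^2Z_i(P_iZ_iu)$. For large $n$ its frequencies lie in $[0,n)$, so $w\in\C^n$. Also $\|w\|_h\le C_L\|u\|_h$. Since $u=\sum_iZ_i^2u$, we have $\|u\|_h\le C_L\sum_i\|Z_iu\|_h$. By \eqref{sector} and \eqref{comm},
\[
\re\av{hu\overline w}\ge c_L\sum_i\|Z_iu\|_h^2-C_L\frac bn\|u\|_h^2\ge c_L\|u\|_h^2
\]
for large $n$. The Euclidean norm is at most $C_L\|\cdot\|_h$, so $|T_n(h)u|\ge c_L|u|$. \qed

\subsection{Proof of Proposition \ref{remove}}\label{premove}
\emph{Local directions.} For $j\in\Z/R\Z$ let
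\[
\varphi_j(s)=\frac1R\sum_k\psi\Big(\frac k{2\kappa\beta}\Big)e^{ik(s-j)/\beta}.
\]
Comparing coefficients gives $g=\sum_jg(j)\varphi_j$. Poisson summation gives $|\varphi_j(s)|\le C\exp(-\operatorname{dist}(s,j)^{1/2})$.

Enumerate the symbols $(\varphi_j+\varphi_{-j})/2$ and $i(\varphi_j-\varphi_{-j})/2$ as $e_1,\dots,e_{2R}$. They have real coefficients of modulus at most $1/R$. We can write $g=L^{-2}\sum_j\lambda_j^*e_j$, where each of the numbers $L^2|g(1)|,\dots,L^2|g(R)|$ occurs twice among the $|\lambda_j^*|$. Consider the polynomial
\[
F(\lambda)=D_n\Big(f+L^{-2}\sum_j\lambda_je_j\Big)=\sum_\gamma c_\gamma\lambda^\gamma .
\]

\emph{Decay of the coefficients.} Put $d=N/R$ and $\Psi(x)=\log(1+x)+\log^3(1+x)$. The decay of $\varphi_j$ gives $\av{\log(1+x|e_j|)}\le C\Psi(x)/R$. So \eqref{up} with $\eta=1/L$ yields
\[
\log|F(\lambda)|\le M+Cd\sum_j\Psi(|\lambda_j|/L).
\]
For $y\ge0$ we have $\Psi(L^{-1/2}e^y)\le C(L^{-1/4}+y^3)$, as is seen by treating $y\le\frac14\log L$ and $y>\frac14\log L$ separately. Apply Cauchy's estimate with radii $L^{1/2}\exp(c'\sqrt{\gamma_j/d})$, for a small constant $c'$. With $M^*=M+CNL^{-1/4}$ we obtain
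\begin{equation}\label{coef}
\log|c_\gamma|\le M^*-c\sum_j\big(\gamma_j\log L+d^{-1/2}\gamma_j^{3/2}\big).
\end{equation}
For $J\subset J_0:=\{1,\dots,2R\}$ define
\[
\Delta_J=M^*-\max_{\operatorname{supp}\gamma\subset J}\log|c_\gamma|\ \ge0 .
\]
Note that $\Delta_\emptyset=M^*-\log|D_n(f)|$.

\emph{The starting value.} Let $y_j=\log_+|\lambda_j^*|$. Bound $\log|c_\gamma|$ by the average of $M^*-\Delta_{J_0}$ and the right side of \eqref{coef}. For large $L$,
\[
\sum_{k\ge0}\exp\Big(ky-\frac c2\big(k\log L+d^{-1/2}k^{3/2}\big)\Big)\le2e^{Cdy^3},\qquad y\ge0 .
\]
Summing the expansion of $F(\lambda^*)=D_n(f+g)$ therefore gives
\begin{equation}\label{start}
\Delta_{J_0}\le2\big(M^*-\log|D_n(f+g)|\big)+Cd\sum_jy_j^3+CR .
\end{equation}
We may assume that the right side is integrable.

\emph{Removing one direction.} Suppose that $\E\Delta_J<\infty$, and let $\gamma$ be a measurably chosen maximiser in the definition of $\Delta_J$. We claim that for each fixed $j\in J$,
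\begin{equation}\label{step}
\E\Delta_{J\setminus\{j\}}\le\E\Delta_J+C(1+\|\gamma_j\|_{5/4}).
\end{equation}
This is trivial if $e_j=0$. Otherwise write $\boldsymbol\xi=(\xi_k)_{-p\le k\le q}$. Adding $sL^{-2}e_j$ to $f$ amounts to replacing $\boldsymbol\xi$ by $\boldsymbol\xi+s\mathbf e$, where $\mathbf e$ is a deterministic real vector of Euclidean norm at most $C$.

Cut the lines parallel to $\mathbf e$ into segments $\mathcal I$ of length $1/8$ in the parameter $s$. Let $\boldsymbol\xi'=\boldsymbol\xi+s\mathbf e$ be an independent draw from the conditional law on the segment containing $\boldsymbol\xi$. Then $\boldsymbol\xi'$ has the same law as $\boldsymbol\xi$, and $|s|\le1/8$. If $\mathsf p$ denotes the density of $\boldsymbol\xi$, the conditional density of $s$ given $\boldsymbol\xi$ is at most $8\Pi$, where
\[
\Pi=1+\frac{\int_{\mathcal I}|\partial_{\mathbf e}\mathsf p|}{8\int_{\mathcal I}\mathsf p}.
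\]
The scores of the coordinates are independent and centred. So (F) gives $\E\Pi\le1+\int|\partial_{\mathbf e}\mathsf p|\le C$, and hence $\|\log\Pi\|_5\le C$.

Let $\gamma^{[k]}$ be $\gamma=\gamma(\boldsymbol\xi)$ with its $j$th entry replaced by $k$. Then
\[
c_{\gamma^{[0]}}(\boldsymbol\xi')=\sum_kc_{\gamma^{[k]}}(\boldsymbol\xi)\,s^k ,
\]
and the largest coefficient on the right is the one with $k=\gamma_j$. Since $\gamma^{[0]}$ is supported in $J\setminus\{j\}$, Lemma \ref{minmod} below gives
\[
\E\Big[\max_{\operatorname{supp}\gamma'\subset J\setminus\{j\}}\log|c_{\gamma'}(\boldsymbol\xi')|\ \Big|\ \boldsymbol\xi\Big]\ge\log|c_\gamma(\boldsymbol\xi)|-C(1+\gamma_j)(1+\log\Pi).
\]
Take expectations and use $\E M^*(\boldsymbol\xi')=\E M^*(\boldsymbol\xi)$. H\"older's inequality then gives \eqref{step}.

\emph{Iteration.} By \eqref{coef} and the arithmetic-geometric mean inequality,
\[
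\sum_{j\in J}\gamma_j^{5/4}\le Cd^{1/4}(\log L)^{-1/2}\Delta_J .
\]
So some deterministic $j\in J$ satisfies
\[
\|\gamma_j\|_{5/4}\le Cd^{1/5}(\log L)^{-2/5}|J|^{-4/5}(\E\Delta_J)^{4/5}.
\]
Put $\delta_J=\E\Delta_J+C|J|$, with the constant from \eqref{step}. For this $j$, concavity of $x^{1/5}$ gives
\[
\delta_{J\setminus\{j\}}^{1/5}\le\delta_J^{1/5}+Cd^{1/5}(\log L)^{-2/5}|J|^{-4/5}.
\]
We remove all $2R$ indices in this way. Since $dR=N$, the result is
\[
\E\Delta_\emptyset\le C\big(\E\Delta_{J_0}+R+N(\log L)^{-2}\big).
\]
Together with \eqref{start} this proves the proposition. \qed

\subsection{Proof of Theorem \ref{main2}}\label{pmain2}
In this proof we take $\beta=b$ and $R=2\pi b$, which does not affect Lemma \ref{clt}, and we let $s$ be complex. Put $\Sigma=\{s\in\C/R\Z:|\im s|\le1\}$ and $\varepsilon=b^{-2000}$.

Let $\mathcal G$ be the event that $\sum_k|\xi_k|^2\le2b$ and that $t_kt_{k+1}\ne0$ for some $k\ge1$. Then $\P(\mathcal G)\to1$. On $\mathcal G$ we have $|a^{(j)}(s)|\le C_jb^{1/2}$ for $|\im s|\le4$.

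\emph{Step 1: no approximate periods.} For real $y$ with $b^{-2}\le|y|\le\pi b$ put
\[
a_y(s)=\frac{a(s+y)-a(s)}{\min(1,|y|)} .
\]
We claim that, with probability tending to one,
\begin{equation}\label{noper}
\max_{0\le j\le120}|a_y^{(j)}(s)|\ge1/b\qquad\text{for all such $y$ and all }s\in\Sigma .
\end{equation}
The argument is a multidimensional small ball estimate in the spirit of \cite{Ha77}. On $\mathcal G$ it suffices to prove the bound $2/b$ on a $b^{-6}$-net of pairs $(s,y)$, which has at most $Cb^{20}$ points. For fixed $(s,y)$,
\[
a_y^{(j)}(s)=b^{-1/2}\sum_k(ik/b)^jw_k\xi_k,\qquad w_k=\varsigma(k/b)e^{iks/b}\frac{e^{iky/b}-1}{\min(1,|y|)},\qquad|w_k|\le C .
\]
In any interval of indices in $[c'b,q]$ of length $c'b$, a fixed proportion satisfies $|w_k|\ge c$, where $c$ depends on $c'$. This is clear for $|y|\le1$. For $|y|>1$ it follows by pairing $k$ with $k+\lceil c'b/4|y|\rceil$. So we can choose blocks $K_0,\dots,K_{120}$ of $l=\lfloor b^{1/3}\rfloor$ consecutive indices, at mutual distances at least $cb$, each containing at least $cl$ indices with $|w_k|\ge c$.

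Let $\pi_i$ be the Lagrange polynomials whose nodes are the left endpoints of the blocks divided by $b$. Their coefficients are bounded, and on the union of the blocks $\pi_i(k/b)=1_{\{k\in K_i\}}+O(l/b)$.

Suppose that $\mathcal G$ holds and that all $121$ derivatives are smaller than $2/b$. Then $|\sum_k\pi_i(k/b)w_k\xi_k|\le C$ for each $i$. The terms $O(l/b)$ contribute at most $Cl^{3/2}b^{-1/2}\le C$. So each sum $\sum_{k\in K_i}w_k\xi_k$ lies within $C$ of a point determined by the variables outside the blocks. These sums are independent. The Kolmogorov--Rogozin inequality \cite{R61}, applied to their real or imaginary parts, bounds the probability by $Cl^{-121/2}=o(b^{-20})$. This proves \eqref{noper}.

\emph{Step 2: separation of the zeros.} Call $z$ \emph{exceptional} if $a-z$ has two zeros in $\Sigma$, counted with multiplicity, whose imaginary parts differ by at most $\varepsilon$. We show that on $\mathcal G$ and under \eqref{noper} the exceptional set has area at most $C/b$.

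The image under $a$ of $\{s\in\Sigma:|a'(s)|\le1/b\}$ has area at most $C/b$. For $z$ outside this image, the zeros in $\Sigma$ are simple and at least $cb^{-3/2}$ apart. If such a $z$ is exceptional, then $z=a(s)$ with $s\in\Sigma$ and $|a_y(s)|\le Cb^{5/2}\varepsilon$ for some $y$ as in Step 1.

Put $\rho=b^{-8}$, and suppose that $a_y$ has no zero within distance $\rho$ of $s$. The Borel--Carath\'eodory inequality for $\log a_y$ then gives, for $j\le120$,
\[
|a_y^{(j)}(s)|\le C\rho^{-j}|a_y(s)|\log^j\big(Cb^{1/2}/|a_y(s)|\big)\le Cb^{962}\varepsilon^{1/2}.
\]
This contradicts \eqref{noper}. Hence $e^{is/b}$ lies within $\rho$ of the first coordinate of a point of
\[
V=\Big\{(x,w)\in\C^2:\ |w|^2=1,\ \sum_kt_kx^{k+p}\,\frac{w^{k+p}-w^p}{w-1}=0\Big\}.
\]
On $\mathcal G$ the fibre of $V$ over each $w$ is finite. So $V\subset\R^4$ is a real algebraic set of dimension at most one, defined by equations of degree at most $2b$.

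By Wongkew's theorem \cite{W93}, the $\rho$-neighbourhood of the part of such a set in a fixed ball has volume at most $Cb^4\rho^3$. That part is therefore covered by $Cb^4/\rho$ balls of radius $2\rho$. The possible points $s$ thus form a set of area at most $Cb^6\rho$. Since $|a'|^2\le Cb$, its image under $a$ has area at most $C/b$.

\emph{Step 3: the optimal contour.} Define
\[
\mathcal J(\tau,z)=\av{\log|a(\cdot+i\tau)-z|}.
\]
By Jensen's formula this is convex and piecewise linear in $\tau$. Its slope is $-1/b$ times the winding number of $a(\cdot+i\tau)-z$, and each zero on the line $\im s=\tau$ raises the slope by $1/b$.

Apply Lemma \ref{clt}(ii) to the profile $\varsigma(u)e^{-\tau u}$ and the function $\log(\eta+|\cdot-z|)$. The effect of $\eta$ vanishes in $L^1(K)$ as $\eta\to0$, uniformly in $n$. So for fixed $\tau$, in measure on $\Omega\times K$,
\[
\mathcal J(\tau,z)\to\E\log\max(\sigma(\tau)|G|,|z|),\qquad\sigma(\tau)^2=\int_{-\alpha}^{1-\alpha}\varsigma(u)^2e^{-2\tau u}du .
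\]
By \eqref{centre} the limit is continuous in $\tau$ and has a strict minimum $U(z)$ at $\tau=0$. By convexity, the minimisers of $\mathcal J(\cdot,z)$ tend to $0$ and $\min_\tau\mathcal J(\tau,z)\to U(z)$, both in measure.

\emph{Step 4: the determinant.} Let $z$ be non-exceptional, with all minimisers in $(-1/2,1/2)$. Then the minimisers form an interval of length greater than $\varepsilon$. Let $\tau$ be its midpoint. The symbol $a(\cdot+i\tau)-z$ has winding number zero, and its Toeplitz matrix is similar to $\mathbf T_n-z$. With $x=e^{is/b}$ it factors as
\[
\Gamma\prod_i(1+x_ix)\prod_j(1+y_j/x),\qquad|x_i|,|y_j|\le\mathsf r:=e^{-\varepsilon/2b},\qquad\log|\Gamma|=\min_\tau\mathcal J(\tau,z),
\]
with at most $b$ factors in each product. Gessel's identity \cite{G90} states that
\[
D_n(f)=\Gamma^n\sum_{\lambda:\ \lambda_1\le n}\mathrm s_\lambda(x_1,x_2,\dots)\,\mathrm s_\lambda(y_1,y_2,\dots),
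\]
where $\lambda$ runs over partitions and $\mathrm s_\lambda$ is the Schur polynomial.

By Cauchy's identity, the sum over all partitions is $\prod_{i,j}(1-x_iy_j)^{-1}$. Its modulus lies between $2^{-b^2}$ and $(1-\mathsf r)^{-b^2}$. The omitted terms contribute at most $\mathsf r^n(1-\mathsf r)^{-b^2}$, and $\mathsf r^n\le e^{-b^3/2}$ because $n\ge b^{2004}$. Therefore
\[
u_n(z)=\min_\tau\mathcal J(\tau,z)+O(b^2\log b/n).
\]
Steps 2 and 3 and Lemma \ref{pot} complete the proof. \qed

\subsection{A minimum modulus lemma}
The following is a form of the classical Cartan estimate. We include the short proof.

\begin{lem}\label{minmod}
Let $Q(s)=\sum_kq_ks^k$ be a polynomial with $|q_k|\le|q_m|\neq0$ for all $k$. Let $s$ be a random point of $[-1/8,1/8]$ with density at most $8\Pi$, where $\Pi\ge1$. Then, for an absolute constant $C$,
\[
\E\log|Q(s)|\ge\log|q_m|-C(1+m)(1+\log\Pi).
\]
\end{lem}

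\begin{proof}
We may take $|q_m|=1$. Then $|Q|\le4$ on $|s|\le3/4$. By Cauchy's estimate, $|Q(s_0)|\ge8^{-m}$ for some $|s_0|=1/8$. By Jensen's formula, $Q$ has at most $C(1+m)$ zeros $s_i$ in $|s|<1/2$.

Divide $Q/4$ by the Blaschke product of these zeros for that disc. The quotient has no zeros there and is bounded by $1$, so Harnack's inequality gives
\[
\log|Q(s)|\ge-C(1+m)+\sum_i\log|s-s_i|,\qquad|s|\le1/8 .
\]
Finally, $\E\log|s-s_i|\ge-C-\log\Pi$ for each $i$.
\end{proof}

\end{document}
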